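\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{The pluriclosed flow from singular initial data on some fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all currents from which the pluriclosed flow can be started on nilmanifolds, on almost-abelian solvmanifolds, and on solvmanifolds with abelian $J$-invariant nilradical of codimension two. A positive pluriclosed current is the initial value of a smooth solution if and only if its Lelong numbers vanish and its Aeppli class contains a metric. The solution is then unique and exists for all time. This extends a theorem of Fusi, Stanfield and Vezzoni on smooth initial metrics. For strictly positive currents we prove the corresponding short-time statement on every compact complex manifold. We also obtain long-time existence on all holomorphic principal torus bundles over nonpositively curved Hermitian manifolds.
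\end{abstract}

\maketitle

\section{Introduction}
A Hermitian metric is \emph{pluriclosed} if its fundamental form is $\partial\bar\partial$-closed \cite{Bis89}. This condition is preserved by the \emph{pluriclosed flow} of Streets and Tian \cite{ST10},
\[
\frac{\partial}{\partial t}g_t=-\Ric^{(2)}_{g_t}+Q^1_{g_t},
\]
in which the second Chern--Ricci tensor is corrected by a term quadratic in the torsion. On K\"ahler metrics it is the K\"ahler--Ricci flow. Streets and Tian conjectured in \cite{ST13} that on a compact manifold a solution lives as long as the Aeppli class $[g_0]-tc_1(M)$ contains a metric. For arbitrary smooth initial metrics, the known cases include:
\begin{itemize}
\item manifolds of nonpositive holomorphic bisectional curvature \cite{Str16};
\item minimal non-K\"ahler surfaces of nonnegative Kodaira dimension \cite{GFJS23};
\item Oeljeklaus--Toma manifolds \cite{SW25};
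\item nilmanifolds, two classes of solvmanifolds, and certain torus bundles \cite{FSV26};
\item K\"ahler manifolds \cite{Str26}.
\end{itemize}

The K\"ahler--Ricci flow accepts much rougher data. By Guedj--Zeriahi \cite{GZ17} and Di Nezza--Lu \cite{DL17}, it can be started, in a unique way, from any closed positive current with zero Lelong numbers in a K\"ahler class. T\^o \cite{To18} treated the Chern--Ricci flow. These proofs use a scalar Monge--Amp\`ere equation and its comparison principle. The pluriclosed flow has no such scalar reduction, and we know of no earlier result of this kind for it. Our purpose is to replace the smooth initial metrics in \cite[Theorem 1.1]{FSV26} by the largest possible class of currents.

Throughout, $M$ is compact and connected, of complex dimension $n\ge2$. A \emph{pluriclosed current} is a real $(1,1)$-current $\Theta$ with $\partial\bar\partial\Theta=0$. If it is positive, it has a Lelong number at every point \cite{Sko82}. It is \emph{strictly positive} if it dominates a Hermitian metric. A solution $g_t$ of the pluriclosed flow \emph{starts from} $\Theta$ if it is smooth on $M\times(0,t_*)$ for some $t_*>0$ and $g_t\to\Theta$ weakly as $t\to0$. This forces $\Theta$ to be positive and pluriclosed. We call the solution \emph{stable} if, whenever pluriclosed metrics converge weakly to $\Theta$, their flows converge to $g_t$ in $C^\infty_{\rm loc}(M\times(0,t_*))$.

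\begin{thm}\label{lie}
Let $M=\Gamma\backslash\mathsf G$ be a compact quotient of a Lie group by a lattice, with a left-invariant complex structure $J$. Suppose that $\mathsf G$ is nilpotent, or almost-abelian, or solvable with abelian $J$-invariant nilradical of codimension $2$. For a positive pluriclosed current $\Theta$ on $M$ the following are equivalent:
\begin{enumerate}
\item some solution of the pluriclosed flow starts from $\Theta$;
\item all Lelong numbers of $\Theta$ vanish and its Aeppli class contains a metric.
\end{enumerate}
In that case the solution is unique, exists for all $t>0$, and is stable.
\end{thm}

No growth condition at $t=0$ is imposed for uniqueness. The current may be singular with respect to Lebesgue measure and may vanish on an open set. By H\"older's inequality, the Lelong numbers vanish whenever the coefficients of $\Theta$ lie in $L^n$.

For torus bundles, \cite[Theorem 1.2]{FSV26} assumes a K\"ahler base and parallel curvature forms. We drop both assumptions and allow singular data.

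\begin{thm}\label{torus}
Let $M$ be a holomorphic principal torus bundle over a compact Hermitian manifold $X$ of nonpositive holomorphic bisectional curvature. Let $\Theta$ be a positive pluriclosed current on $M$ with zero Lelong numbers.
\begin{enumerate}
\item If $\Theta$ is strictly positive, then an immortal solution starts from $\Theta$.
\item If $X$ is Chern-flat or has negative holomorphic bisectional curvature, and the Aeppli class of $\Theta$ contains a metric, then a unique solution starts from $\Theta$. It is immortal and stable.
\end{enumerate}
\end{thm}

\begin{cor}\label{surf}
Let $\Theta$ be a positive pluriclosed current on a minimal non-K\"ahler compact surface of Kodaira dimension at least $0$, and assume that its Aeppli class contains a metric. A solution starts from $\Theta$ if and only if the Lelong numbers of $\Theta$ vanish. It is then unique, immortal and stable.
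\end{cor}

These statements follow from a general theorem. To formulate it, write $R(\xi,\bar\xi)$ for the Chern curvature endomorphism in the direction $\xi\in T^{1,0}M$. We consider:
\begin{itemize}
\item a Hermitian metric $h$ on $M$ with first Chern--Ricci form $\Ric(h)\le0$;
\item a holomorphic subbundle $B\subset\Lambda^{1,0}M$ with the induced metric, and the form $\eta=\sum_a\theta^a\otimes\bar\theta^a$, where $\{\theta^a\}$ is a unitary frame of $B$.
\end{itemize}
We say that $M$ has \emph{type} (F) or (N) if there are such data satisfying, respectively:
\begin{itemize}
\item[(F)] $B$ is flat, and there are Hermitian metrics $h_\eps$, $0<\eps\le1$, bounded in $C^1$, with $\eps^{2n}h\le h_\eps\le h$ and $|R^{h_\eps}(\xi,\bar\xi)|_{h_\eps}\le C\eps\,\eta(\xi,\bar\xi)$;
\item[(N)] $R^B(\xi,\bar\xi)\ge C^{-1}\eta(\xi,\bar\xi)\,{\rm Id}$ and $|R^h(\xi,\bar\xi)|_h\le C\eta(\xi,\bar\xi)$.
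\end{itemize}
In the examples, $B$ is the conormal bundle of the fibres of a submersion onto a flat or a negatively curved base.

\begin{thm}\label{main}
Let $\Theta$ be a positive pluriclosed current on a compact complex manifold $M$.
\begin{enumerate}
\item[(I)] Assume that $\Theta$ is strictly positive. A solution which is bounded below by a fixed Hermitian metric for small $t$ starts from $\Theta$ if and only if the Lelong numbers of $\Theta$ vanish. It is unique among such solutions, and it is stable under approximations with a uniform positive lower bound.
\item[(II)] Assume that $M$ has type {\rm(F)} or {\rm(N)} and that the Aeppli class of $\Theta$ contains a metric. A solution starts from $\Theta$ if and only if the Lelong numbers of $\Theta$ vanish. It is unique, immortal and stable.
\end{enumerate}
\end{thm}

The solution in (I) is smooth for $t>0$, so each long-time existence theorem listed above extends to strictly positive currents with zero Lelong numbers. This includes the whole setting of \cite[Theorem 1.4]{FSV26}. Outside types (F) and (N) we do not treat currents that fail to be strictly positive.

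To prove Theorem \ref{main}, we join a rough metric to a smooth one by a path in their Aeppli class and flow the whole path. The velocity of the path is described by a $(1,0)$-form whose squared norm is a subsolution of the heat equation. A Harnack-type inequality (Proposition \ref{harnack}) shows that the logarithm of the evolved metric grows along the path by at most a multiple of its squared length. We then build paths, scale by scale, whose squared length is $o(K)$ as long as the logarithm of the volume ratio is at most $K$. This is where the Lelong numbers enter, and the two estimates close for large $K$. Paths of the same kind give uniqueness. Necessity comes from a form of Perelman's differential Harnack inequality.

Several tools are borrowed. The generalized metric and the higher-order estimates are due to Streets, Jordan and Garcia-Fernandez \cite{Str16,JS20,GFJS23}. The iteration of the Schwarz lemma follows \cite{GFJS23,SW25,FSV26}. Our regularization combines Demailly's monotonicity in the scale parameter \cite{Dem94} with the kernels of Dinh--Sibony \cite{DS04}. The Poincar\'e inequality for heat kernels is used as in Hein--Naber \cite{HN14}. Lemma \ref{perelman} is a Hermitian form of the inequality in \cite{Per02,Str23}; related pointwise identities and a Lelong--Jensen estimate appear in \cite[\S2]{Str26}.

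Theorems \ref{lie} and \ref{torus} are obtained in Sections \ref{seclie} and \ref{sectorus} by exhibiting the required background metrics.

\section{Proof of Theorem \ref{main}}
We fix a Hermitian metric $h$, which in case (II) is the one from (F) or (N). We identify Hermitian tensors with real $(1,1)$-forms and put $dd^c=\ii\,\partial\bar\partial$. For a $(1,0)$-form $a$ we set
\[
(Da)_{j\bar k}=\partial_{\bar k}a_j+\partial_j\overline{a_k},\qquad \dv a=g^{j\bar k}\partial_{\bar k}a_j .
\]
Aeppli classes are cosets of the image of $D$. For real $f$ we have $D\partial f=2dd^cf$ and $D(\ii\,\partial f)=0$. A family of metrics is \emph{bounded} if it is bounded in $C^\infty$ and bounded below by a fixed Hermitian metric.

\subsection{Evolution equations}
Let $g_t$ be a smooth solution, with Chern connection $\nabla$, Christoffel symbols $\Gamma^k_{pj}=g^{k\bar l}\partial_pg_{j\bar l}$ and torsion $T^k_{pj}=\Gamma^k_{pj}-\Gamma^k_{jp}$. Contractions written without $g$ refer to a unitary frame; thus $Q^1_{j\bar k}=T^m_{jp}\overline{T^m_{kp}}$. Put
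\[
\Delta=g^{p\bar q}\partial_p\partial_{\bar q},\qquad \Box=\partial_t-\Delta,\qquad \varphi=\log\frac{\det g}{\det h},\qquad \Phi=1+\max\{\varphi,0\}.
\]
In holomorphic coordinates let $b_j=g^{p\bar q}\partial_pg_{j\bar q}$. The form $b-\partial\log\det g$ is a trace of $T$, hence globally defined. The standard equations of the flow \cite{ST10,Str16} read
\begin{equation}\label{flow}
\partial_tg=D\big(b-\tfrac12\partial\log\det g\big),\qquad \Box\varphi=|T|^2-\tr_g\Ric(h).
\end{equation}
Let $P_{r,t}$ be the solution operator of $\Box U=0$ from time $r$ to time $t$. The map $f\mapsto P_{r,t}f(x)$ is integration against a probability measure, and $\frac d{dr}P_{r,t}f_r=P_{r,t}(\Box f)_r$.

Define a real-linear operator on $(1,0)$-forms by
\begin{equation}\label{L}
(\mathcal Lc)_j=g^{p\bar q}\nabla_p(Dc)_{j\bar q}-\partial_j\overline{\dv c}
=\nabla_p\nabla_{\bar p}c_j-T^k_{pj}\nabla_k\overline{c_p}.
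\end{equation}
A variation $\delta g=Dc$ gives $\delta b_j=g^{p\bar q}\nabla_p(Dc)_{j\bar q}$, and therefore
\begin{equation}\label{var}
\delta\big(b-\tfrac12\partial\log\det g\big)=\mathcal Lc-\ii\,\partial\Im\dv c .
\end{equation}
Let $g^s_t$ be a smooth family of solutions with $\partial_sg^s_0=Dc_0$, and extend $c_0$ by solving $\partial_tc=\mathcal Lc$. By \eqref{var}, $Dc$ solves the linearized flow, which is strictly parabolic. Hence $\partial_sg^s_t=Dc_t$ for all $t$.

For a $(1,0)$-form $a$, let $\nabla a=(\nabla_pa_j)$ and
\[
(\bar\nabla a)_{k\bar p}=\nabla_{\bar p}a_k,\qquad(\nabla\bar a)_{k\bar p}=\nabla_k\overline{a_p},\qquad(\tau a)_{k\bar p}=\overline{T^k_{pj}}\,a_j .
\]
Put $\mathcal E(a)=|\nabla a|^2+|\nabla\bar a+\tau a|^2$.

\begin{lem}\label{bochner}
\begin{enumerate}
\item[(a)] Every time-dependent $(1,0)$-form $c$ satisfies
\[
\Box|c|^2=-\mathcal E(c)+2\Re\langle\partial_tc-\mathcal Lc,c\rangle .
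\]
\item[(b)] If $\Box U=0$, with $U$ real, then $\Box|\partial U|^2\le0$.
\item[(c)] Let $g^s$ and $c$ be as above, and let $U^s$ be a smooth family of real solutions of $\Box U=0$ along $g^s$. For every $\eps>0$,
\[
\Box\Big(\partial_sU-\Re\langle\partial U,c\rangle+\frac\eps2|\partial U|^2+\frac1{2\eps}|c|^2\Big)\le0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $a,c$ be arbitrary $(1,0)$-forms. In $\Box\langle a,c\rangle$, the curvature term obtained by commuting $\nabla_p$ and $\nabla_{\bar p}$ cancels the one in $\partial_tg^{-1}$, and $Q^1$ contributes $-\langle\tau a,\tau c\rangle$. Thus
\begin{align*}
\Box\langle a,c\rangle={}&\langle\partial_ta-\nabla_p\nabla_{\bar p}a,c\rangle+\langle a,\partial_tc-\nabla_p\nabla_{\bar p}c\rangle\\
&-\langle\nabla a,\nabla c\rangle-\langle\bar\nabla a,\bar\nabla c\rangle-\langle\tau a,\tau c\rangle .
\end{align*}
By \eqref{L}, $\langle\mathcal Lc-\nabla_p\nabla_{\bar p}c,a\rangle=-\langle\nabla\bar c,\tau a\rangle$. Since $|\bar\nabla c|=|\nabla\bar c|$, this gives (a). For any function $U$,
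\begin{equation}\label{comm}
\partial_j\Delta U=\nabla_p\nabla_{\bar p}U_j+T^k_{pj}U_{k\bar p}.
\end{equation}
So if $\Box U=0$ and $a=\partial U$, then $\langle\partial_ta-\nabla_p\nabla_{\bar p}a,c\rangle=\langle\bar\nabla a,\tau c\rangle$. It follows that $\Box|a|^2=-|\nabla a|^2-|\bar\nabla a-\tau a|^2$, which gives (b). In (c) we have $\Box\partial_sU=-\langle\bar\nabla a,\bar\nabla c+\nabla\bar c\rangle$, whence
\[
\Box\big(\partial_sU-\langle a,c\rangle\big)=\langle\nabla a,\nabla c\rangle-\langle\bar\nabla a-\tau a,\nabla\bar c+\tau c\rangle .
\]
The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

We recall the generalized metric of \cite{Str16,JS20,GFJS23}. Fix a pluriclosed metric $g'$ and write $g'=Da'$ locally. Give $\mathcal Q=T^{1,0}M\oplus\Lambda^{1,0}M$ the holomorphic structure whose local holomorphic sections are $X+\zeta+\iota_X\partial a'$, with $X$ and $\zeta$ holomorphic. It is an extension of $T^{1,0}M$ by the subbundle $\Lambda^{1,0}M$, and the off-diagonal part of its $\bar\partial$-operator is given by the torsion of $g'$. If a solution satisfies $g_{t_1}=g'+D\alpha$ at some time $t_1$, set
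\[
\beta_t=\partial\alpha+\int_{t_1}^t\partial b,\qquad |X+\zeta|^2_G=|X|_g^2+|\zeta+\iota_X\beta|_g^2 .
\]
An upper bound for $\tr_{h\oplus h^{-1}}G$ bounds $g$, $g^{-1}$ and $\beta$. We use the interior estimate of Jordan--Streets \cite[Theorem 1.2]{JS20}: \emph{such a bound on $M\times[t',t'')$ implies bounds for all derivatives of $g$ on $M\times[t'+\eps,t'')$, depending only on that bound, on $\eps$ and on the background data.}

The next lemma is a version of the Schwarz lemma in \cite{GFJS23}.

\begin{lem}\label{schwarz}
Let $E\subset\mathcal Q$ be a nonzero holomorphic subbundle with a fixed Hermitian metric $H$. If $R^H(\xi,\bar\xi)\ge-\omega(\xi,\bar\xi)\,{\rm Id}$ for a real $(1,1)$-form $\omega$, then $\Box\log\tr_H(G|_E)\le\tr_g\omega$.
\end{lem}

\begin{proof}
Locally $\beta'=\beta+\partial a'$ satisfies $\partial_{\bar q}\beta'_{kj}=\partial_kg_{j\bar q}-\partial_jg_{k\bar q}$ and $\partial_t\beta'=\partial b$. Let $e$ be the holomorphic section given by $X$ and $\zeta$, and put
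\[
c_j=g_{j\bar k}\overline{X^k}+X^k\beta'_{kj}+\zeta_j,\qquad\text{so that}\qquad|c|^2=|e|_G^2+2\Re\zeta(X).
\]
We claim that $\partial_tc=\mathcal Lc$. This is clear if $X\equiv0$. Otherwise it suffices to check it where $X\ne0$, in coordinates with $X=\partial_1$. There $Dc=(\partial_1+\partial_{\bar1})g$ and $\overline{\dv c}=b_1-\overline{b_1}+\partial_{\bar1}\log\det g$, so
\[
(\mathcal Lc)_j=\big(\partial_{\bar1}b_j+\partial_j\overline{b_1}-\partial_j\partial_{\bar1}\log\det g\big)+(\partial_1b_j-\partial_jb_1)=\partial_tc_j .
\]
Hence $\Box|e|^2_G\le0$ by Lemma \ref{bochner}(a). Multiplying $e$ by the exponential of a holomorphic function, we can make the gradient of $|e|^2_G$ vanish at any given point where $e\ne0$. So $\Box\log|e|_G^2\le0$, and by convexity $\Box\log\sum_a|e_a|_G^2\le0$ for every holomorphic frame of $E$. Now use a frame with $H_{a\bar b}=\delta_{ab}-R^H_{j\bar ka\bar b}z^j\bar z^k+O(|z|^3)$.
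\end{proof}

Taking $E=\mathcal Q$ shows that a solution can be continued as long as $\tr_gh$ stays bounded. Taking $E=\Lambda^{1,0}M$ gives $\Box\log\tr_gh\le C\tr_gh$. Hence solutions with $g_0\ge\kappa h$ exist, with $\tr_gh\le C$, on an interval $[0,t_0]$ depending only on $\kappa$ and $h$; compare \cite[Proposition 1]{CZ26}.

Suppose next that a subbundle $B\subset\Lambda^{1,0}M$ satisfies
\begin{equation}\label{immortal}
R^B(\xi,\bar\xi)\ge0,\qquad|R^h(\xi,\bar\xi)|_h\le C\eta(\xi,\bar\xi).
\end{equation}
Then $\Box\tr_g\eta\le0$ and $\Box\log\tr_gh\le C\tr_g\eta$, so every smooth solution is immortal. This applies to types (F) and (N). For type (N) we also have $\Box\tr_g\eta\le-C^{-1}(\tr_g\eta)^2$, so $\tr_g\eta\le C/t$.

From now on, in case (I) all initial metrics have a common positive lower bound, and $t_0\le1$ is chosen as above. In case (II) they are arbitrary and $t_0=1$. In both cases the solutions exist on $[0,t_0]$ and satisfy there
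\begin{equation}\label{super}
\Box\varphi\ge|T|^2-C .
\end{equation}

\subsection{Comparing solutions along a path}

\begin{prop}\label{harnack}
Let $0<3t_1\le t_0$. Consider piecewise smooth paths $g^u$, $u\in[0,1]$, of initial metrics, with $\partial_ug^u=Dc^u$. Assume that the metrics $g^0_t$, $t_1\le t\le3t_1$, lie in a fixed bounded family. There are $\eps_1,K_1>0$, independent of the path, with the following property. If $K\ge K_1$ and, for all $u$ and all $t\le3t_1$,
\begin{equation}\label{speed}
P^u_{0,t}\big(|c^u|^2_{g^u}\big)\le\eps_1K\qquad\text{at the points where }\Phi^u_t\le K,
\end{equation}
then $g^1_{3t_1}$ lies in a bounded family which depends on $K$ but not on the path.
\end{prop}

\begin{proof}
Reparametrize by $s=t_1(1+u)\in[t_1,2t_1]$, so that the bound in \eqref{speed} becomes $V^2=\eps_1K/t_1^2$. Let $g'$ be the metric at $s=t=t_1$, and define $G$ using $\alpha^s=\int_{t_1}^sc^{s'}_{t_1}ds'$. By \eqref{var}, $\partial_s\beta=\partial c$ at all times.

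Take $K_1$ so large that $\Phi<K$ for $s=t_1$ and $t\in[t_1,3t_1]$. Let $s^*\le2t_1$ be maximal such that $\Phi\le K$ on
\[
\Omega=\{(s,t):t_1\le s\le s^*,\ s\le t\le3t_1\}\times M .
\]
Let $\delta\in(0,1)$ be a dimensional constant, to be chosen below.

\smallskip\noindent\emph{Step 1.} Let $E,H,\omega$ be as in Lemma \ref{schwarz}, with $\tr_g\omega\le C$ on $\Omega$. We claim that, for $\eps_1$ small and $K_1$ large,
\begin{equation}\label{step}
\max_\Omega\log\tr_H(G|_E)\le\max_{\Omega\cap\{s=t_1\}}\log\tr_H(G|_E)+2\delta K .
\end{equation}
Put $W=e^{-C't-\delta\varphi}\tr_H(G|_E)$. For a suitable $C'$, Lemma \ref{schwarz} and \eqref{super} give $\Box\log W\le-\delta|T|^2$ on $\Omega$. Hence
\[
\Box W\le0,\qquad\Box W^2\le-2\delta|T|^2W^2-4|\partial W|^2 .
\]
From the definition of $G$,
\[
|\partial_sW|\le CW(|Dc|+|\partial c|)\le CW\big(\mathcal E(c)^{1/2}+|T||c|\big).
\]

Let $W^*(s)$ be the maximum of $W^s_t$ over $M$ and $t\in[s,3t_1]$. Fix $(s,t,x)\in\Omega$. For $t_1\le s'\le s$ put $d=s-s'$ and
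\[
\Psi(s')=\int_0^1\big(P^{s'}_{t-vd,\,t}W^{s'}_{t-vd}\big)(x)\,dv .
\]
Only points of $\Omega$ are involved, since $t-d\ge s'$. We have $\Psi(s)=W^s_t(x)$ and $\Psi(s')\le W^*(s')$. The time $r=t-vd$ increases with $s'$, and $P_{r,t}W_r$ is nonincreasing in $r$. The derivative in $s'$ at fixed $r$ is estimated by Lemma \ref{bochner}(c), applied to the solution $U$ with $U_r=W_r$. Therefore, for $s'<s$,
\[
\Psi'(s')\le\frac1d\int_{t-d}^tP_{r,t}\big(|\partial_sW|+\eps|\partial W|^2+\eps^{-1}|c|^2\big)(x)\,dr,
\]
with all quantities taken at the parameter $s'$. At the point $x$, Lemma \ref{bochner}(a) and the inequality for $W^2$ give
\begin{gather*}
P_{r,t}|c|^2\le V^2,\qquad\int_{t-d}^tP_{r,t}\mathcal E(c)\,dr\le V^2,\\
\int_{t-d}^tP_{r,t}\big(2\delta|T|^2W^2+4|\partial W|^2\big)dr\le W^*(s')^2 .
\end{gather*}
Choose $\eps=V\sqrt d/W^*(s')$. Cauchy--Schwarz yields $\Psi'(s')\le C_\delta VW^*(s')/\sqrt d$. Consequently
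\[
W^*(s)\le W^*(s_1)+C_\delta V\int_{s_1}^s\frac{W^*(s')}{\sqrt{s-s'}}\,ds',\qquad t_1\le s_1\le s\le s^* .
\]
So $W^*$ at most doubles on an interval of length $(4C_\delta V)^{-2}$, and
\[
\log W^*(s)\le\log W^*(t_1)+1+16C_\delta^2V^2 .
\]
Since $\varphi\le K$ on $\Omega$ and $\varphi$ is bounded for $s=t_1$, we obtain \eqref{step}.

\smallskip\noindent\emph{Step 2.} We show that, for an integer $q$ depending only on $n$,
\begin{equation}\label{Gbound}
\log\tr_{h\oplus h^{-1}}G\le C+(8q+2)\delta K\qquad\text{on }\Omega .
\end{equation}
In case (I), $\tr_gh\le C$, and we apply \eqref{step} to $\mathcal Q$ with $H=h\oplus h^{-1}$.

In case (II) put $\eps=e^{-2\delta K}$. For type (F), \eqref{step} with $E=B$ gives $\tr_g\eta\le C/\eps$ (trivially so if $B=0$), and we set $\omega=C\eps\eta$. For type (N) we have $\tr_g\eta\le C/t_1$, and we set $h_\eps=h$ and $\omega=C\eta$. In both situations $|R^{h_\eps}(\xi,\bar\xi)|\le\omega(\xi,\bar\xi)$, and $\tr_g\omega\le C$ on $\Omega$. Applying \eqref{step} to $\Lambda^{1,0}M$ gives $\tr_gh_\eps\le C/\eps$, hence $\tr_gh\le C\eps^{-2n-1}$.

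Finally give $\mathcal Q$ the metric $H=h_\eps\oplus\eps^{2q}h_\eps^{-1}$. The second fundamental form of $\Lambda^{1,0}M$ and its covariant derivative are $O(\eps^{q-C_n})$, with $C_n$ dimensional. For $q\ge C_n+2n+1$ the curvature of $H$ is therefore bounded by $\omega+C\eps^{2n+1}h$, whose $g$-trace is bounded on $\Omega$. The metrics $H$ and $h\oplus h^{-1}$ are comparable within a factor $\eps^{-2q}$, so \eqref{step} gives \eqref{Gbound}.

Choose $\delta^{-1}=2n(8q+2)$. Since $\varphi\le n\log\tr_hg$, \eqref{Gbound} gives $\Phi\le C+K/2<K$ on $\Omega$. By continuity $s^*=2t_1$. So $G$ is bounded for $s=2t_1$ and $t\in[2t_1,3t_1]$, and the interior estimate concludes the proof.
\end{proof}

\subsection{Regularization}
Let $\|\cdot\|$ be the norm on currents dual to $C^1$. On positive currents it is comparable to the mass. For a positive pluriclosed current and coordinates centred at $x$, the ratio
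\[
\nu(\Theta,x,r)=r^{2-2n}\int_{|z|<r}\Theta\wedge(dd^c|z|^2)^{n-1}
\]
is nondecreasing in $r$, and its limit as $r\to0$ is the Lelong number, up to normalization. If $\Theta$ is smooth, the ratio equals $\int_{|z|<r}\Theta\wedge(dd^c\log|z|^2)^{n-1}$. Both facts are contained in Skoda's Lelong--Jensen formula \cite{Sko82}. Put
\[
\nu^*_\Theta(r)=\sup_{x\in M,\ \rho\le r}\rho^{2-2n}\int_{B_h(x,\rho)}\tr_h\Theta,\qquad
\delta_\Theta(r)=r^{1/2}\|\Theta\|+r\int_r^1\nu^*_\Theta(\rho)\frac{d\rho}{\rho^2}.
\]
By monotonicity, both are at most $C\|\Theta\|$. On a weakly compact set of such currents with zero Lelong numbers, both tend to zero uniformly as $r\to0$. This is Dini's theorem, applied in a chart to the normalized masses of closed balls, which are upper semicontinuous in $(x,\Theta)$.

Aeppli cohomology is finite-dimensional and can be computed with currents \cite{Sch07}. Moreover the symbol of $D$ has as kernel the image of the symbol of $f\mapsto\ii\,\partial f$, $f$ real. Elliptic theory therefore gives, for pluriclosed currents,
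\begin{equation}\label{hodge}
\theta=\mathcal H\theta+D\mathcal G\theta .
\end{equation}
Here $\mathcal H\theta$ is the smooth harmonic representative, which is weakly continuous in $\theta$. The linear operator $\mathcal G$ has order $-1$; in particular it is bounded from $L^{4n}$ to $W^{1,4n}\subset C^{1/2}$.

\begin{lem}\label{reg}
For large $l$ there are positivity-preserving linear smoothing operators $A_l$ on $(1,1)$-currents such that $A_l\Theta\to\Theta$ as $l\to\infty$, weakly for positive $\Theta$ and uniformly for continuous $\Theta$. Every positive pluriclosed current $\Theta$ has smooth representatives $\Theta_l$ of its Aeppli class with the following properties, where $r=e^{-l/2}$.
\begin{enumerate}
\item[(a)] $|\Theta_l-A_l\Theta|_h\le C\delta_\Theta(r)$. If $\Theta^i\to\Theta$ weakly, then $\Theta_l^i\to\Theta_l$ smoothly, locally uniformly in $l$.
\item[(b)] $\partial_l\Theta_l=D(\frac12\partial\nu_l+p_l+e_l)$, where the smooth function $\nu_l$ is nonincreasing in $l$ and
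\begin{gather*}
p_l\otimes\bar p_l\le(-\partial_l\nu_l)A_l\Theta,\qquad|e_l|_h\le Cr^{1/2}\|\Theta\|,\\
0\le\nu_l\le C\min\{\delta_\Theta(r),\ r^2\tr_hA_l\Theta\}.
\end{gather*}
\end{enumerate}
\end{lem}

\begin{proof}
Fix finitely many charts $z_\iota$ and a subordinate partition of unity $\chi_\iota$. Let $\varrho(x,y)$ be smooth on $M\times M$, positive off the diagonal, and equal to $\sum\chi_\iota(x)|z_\iota(x)-z_\iota(y)|^2$ near it. The form $dd^c\log\varrho$ extends smoothly to the blow-up of the diagonal and is positive on the fibres of the exceptional divisor. So it is at least $-C(h_x+h_y)$, where $h_x,h_y$ are the two pull-backs of $h$. Also $dd^c\varrho+h_x$ is positive definite near the diagonal. For $C_0$ large we thus have, near the diagonal,
\[
\Xi_+:=\Xi+C_0h_x\ge0,\qquad\text{where }\ \Xi=dd^c\psi,\quad\psi=\log\varrho+C_0\varrho .
\]
Let $\gamma$ be a smooth convex function which vanishes on $(-\infty,-1]$ and is the identity on $[1,\infty)$. We evaluate $\gamma$ and its derivatives at $\psi+l$. For a form $\sigma$ vanishing near the diagonal, define a smooth form on $M$ by
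\[
[\sigma]=(2\pi)^{-n}\int_{y\in M}\sigma\wedge\Xi^{n-1}\wedge\Theta(y).
\]
Write $\Pi=\gamma''\ii\,\partial\psi\wedge\bar\partial\psi$, so that $dd^c\gamma=\Pi+\gamma'\Xi$. Set
\[
p_l=[\gamma''\partial\psi],\qquad Z_l=[\gamma'\Xi],\qquad\nu_l=(2\pi)^{-n}\int_{y\in M}\Pi\wedge\Xi^{n-2}\wedge\Theta(y).
\]
Since $dd^c\Theta=0$, Stokes' theorem in $y$ gives $[\gamma']=-\nu_l$, and so $[\gamma'']=-\partial_l\nu_l$. For the same reason, the Leibniz rule gives $[dd^cu]=D[\partial u]-dd^c[u]$ for real $u$. Taking $u=\gamma$ and $u=\gamma'$, we see that $[\Pi]+Z_l$ lies in the image of $D$ and that
\begin{equation}\label{dl}
\partial_l([\Pi]+Z_l)=D\big(p_l+\tfrac12\partial\nu_l\big).
\end{equation}

\smallskip\noindent\emph{The operators $A_l$.} For degree reasons, replacing $\Xi$ by $\Xi_+$ does not change $p_l$, $\nu_l$ or $[\gamma'']$. It changes $[\Pi]$ into
\[
A_l\Theta:=[\Pi]+(n-1)C_0\nu_lh .
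\]
Thus $A_l$ preserves positivity, $\nu_l$ and $[\gamma'']$ are nonnegative, and Cauchy--Schwarz gives $p_l\otimes\bar p_l\le[\gamma'']A_l\Theta$.

Fix $x$, and use coordinates $(x,w=y-x)$ with $\varrho=|w|^2+O(|w|^3)$ over this point. There $\partial\psi=\partial\log|w|^2+O(1)$ and $\Xi=dd^c\log|w|^2+O(|w|^{-1})$. Hence $(2\pi)^{-n}\Pi\wedge\Xi^{n-1}$ equals $k_l\,dV(w)$ up to an error $O(rk_l)$, where $k_l$ is a positive dimensional multiple of $\gamma''|w|^{-2n}$. This kernel is supported where $|w|$ is comparable to $r$, and its integral in either variable is $1+O(r)$. Therefore
\[
A_l\Theta(x)=\int k_l\,\Theta(x+w)+O(r)\int k_l\tr_h\Theta,\qquad\nu_l(x)\le Cr^2\int k_l\tr_h\Theta .
\]
This proves the convergence of $A_l\Theta$ and the bounds for $\nu_l$.

\smallskip\noindent\emph{The term $Z_l$.} The form $\Xi^n$ is smooth on the blow-up, whose exceptional fibres have real dimension $2n-2$. So its coefficients on $M\times M$ are $O(|w|^{2-2n})$, and their derivatives are $O(|w|^{1-2n})$. It follows that $\|Z_l\|_{C^1}\le C\delta_\Theta(r)/r$ and, for $l\le l'\le l+1$,
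\[
\|Z_{l'}-Z_l\|_{L^\infty}\le C\|\Theta\|,\qquad\|Z_{l'}-Z_l\|_{L^1}\le Cr^2\|\Theta\| .
\]
Thus $Z_l$ converges in $L^{4n}$ to a form $Z$, uniformly for bounded $\|\Theta\|$. In particular $Z\in L^{4n}$ depends continuously on $\Theta$ in the weak topology. Fubini's theorem also gives
\[
r^{-2n}\int_{B_h(x,Cr)}|Z-Z_l|\le C'\delta_\Theta(r).
\]

The current $\Theta+Z$ is a weak limit of forms in the image of $D$, so $-Z$ is pluriclosed and lies in the class of $\Theta$. Let $a=\mathcal GZ$, so that $\|a\|_{C^{1/2}}\le C\|\Theta\|$. Let $\mathcal M_r$ be the sum over $\iota$ of $\chi_\iota$ times mollification at scale $r$ in the chart $z_\iota$. Put $\tilde Z_l=\mathcal HZ+D\mathcal M_ra$. Since $\sum d\chi_\iota=0$, we have
\[
|\tilde Z_l-\mathcal M_rZ|+|\partial_l\mathcal M_ra|\le Cr^{1/2}\|\Theta\| .
\]
The estimates for $Z_l$ give
\[
|\mathcal M_rZ-Z_l|\le|\mathcal M_r(Z-Z_l)|+|\mathcal M_rZ_l-Z_l|\le C\delta_\Theta(r).
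\]
By \eqref{dl}, the forms $\Theta_l=[\Pi]+Z_l-\tilde Z_l$ and $e_l=-\partial_l\mathcal M_ra$ have the stated properties.
\end{proof}

\subsection{Construction of short paths}\label{paths}
Let $g^i$ be pluriclosed metrics converging weakly to a current $\Theta$ whose class contains a metric. In case (I) we assume $g^i\ge\kappa h$ with $\kappa>0$. We do not yet assume that the Lelong numbers of $\Theta$ vanish. By \eqref{hodge}, for large $i$ the class of $g^i$ contains a metric $\hat g^i$, with $\hat g^i$ converging smoothly to a metric. Decreasing $\kappa$, we may assume $\hat g^i\ge\kappa h$. We drop the index $i$; all constants are independent of it.

Put $\theta=\hat g+\eps_0(g-\hat g)$ with $0<\eps_0\le\frac12$. Then $\delta_\theta(r)\le\delta_{\hat g}(r)+C\eps_0$. By Lemma \ref{reg} we can fix $\eps_0$ and $k_0$ so that
\[
\theta_l\ge\tfrac12A_l\theta\ge\tfrac\kappa8h\qquad\text{for }l\ge k_0 .
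\]
The letters $k,k_0,k_1,k_*,K$ denote powers of $2$ in this subsection and the next. For $k\ge k_0$ let $\theta_{[k]}=k^{-1}\int_k^{2k}\theta_l\,dl$.

\begin{lem}\label{block}
There are smooth $(1,0)$-forms $\alpha_k$, smooth functions $0\le f_k\le1$ and numbers $F_k\le Ck$ such that
\[
\theta_{[2k]}-\theta_{[k]}=D\alpha_k,\qquad S_k:=\theta_{[k]}+D(f_k\alpha_k)\ge\tfrac\kappa{16}h,\qquad|\alpha_k|^2_{S_k}\le CF_k .
\]
The $F_k$ do not depend on $i$, and $F_k=o(k)$ if $\Theta$ has zero Lelong numbers. Along any solution whose initial metric is at least $\mu S_k$, with $0<\mu\le1$,
\begin{equation}\label{conc}
P_{0,t}\big(|\alpha_k|^2_{S_k}\big)\le C\mu^{-1/2}k^{-1/3}\Phi_t^{4/3},\qquad0\le t\le t_0 .
\end{equation}
\end{lem}

\begin{proof}
Let $w(l)$ be the piecewise linear function supported on $[k,4k]$ with peak $w(2k)=1$. Then $\theta_{[2k]}-\theta_{[k]}=\int w\,\partial_l\theta_l\,dl=D\alpha_k$, where
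\[
\alpha_k=\partial N+a,\qquad N=e^{-k/4}+\frac12\int w\nu_l\,dl,\qquad a=\int w(p_l+e_l)\,dl .
\]
Let $F=F_k$ be the supremum of $N$ over $M$ and over $i$. Lemma \ref{reg}(b) gives the asserted growth of $F_k$.

Put $\Sigma=\theta_{[k]}+\theta_{[2k]}$. We have $\int_k^{4k}A_l\theta\,dl\le4k\Sigma$ and
\[
\int w^2(-\partial_l\nu_l)\,dl=2\int ww'\nu_l\,dl\le4N/k .
\]
Lemma \ref{reg}(b) and Cauchy--Schwarz now give
\begin{equation}\label{aN}
a\otimes\bar a\le CN\Sigma,\qquad N\le Ce^{-k/4}\tr_h\Sigma .
\end{equation}
Let $f_k=\frac12+\eps\sqrt{N/F}$, with $\eps>0$ small and fixed. Then
\begin{align*}
S_k&\ge\big(\tfrac12-\eps\big)\Sigma+\frac{\eps}{2\sqrt{FN}}\big(\partial N\otimes\bar\partial N-a\otimes\bar a\big)\\
&\ge\tfrac14\Sigma+\frac{\eps}{2\sqrt{FN}}\,\partial N\otimes\bar\partial N .
\end{align*}
Hence
\begin{equation}\label{gradN}
|\partial N|^2_{S_k}+|\alpha_k|^2_{S_k}\le C\sqrt{FN}\le CF .
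\end{equation}

It remains to prove \eqref{conc}. Fix $(x,t)$ and write $\E f=P_{0,t}f(x)$. Put
\[
Y=\E\sqrt{FN},\qquad\Lambda=\Phi_t(x)+\log(1/\mu).
\]
Since $S_k\ge\frac\kappa{16}h$, its trace is controlled by its determinant. So \eqref{aN} gives
\[
0\le\log(e^{k/4}N)\le\varphi_0+n\log(1/\mu)+C .
\]
By \eqref{super}, $\E\varphi_0\le\varphi_t(x)+C$. By Markov's inequality, the probability $\mathsf p$ of the set $\{N>e^{-k/8}\}$ is at most $C_1\Lambda/k$.

If $k\le2C_1\Lambda$, then $Y\le F\le Ck^{-1/3}\Lambda^{4/3}$. Otherwise $\mathsf p\le\frac12$. Lemma \ref{bochner}(b) and \eqref{gradN} give the Poincar\'e inequality
\[
\Var N=2\int_0^tP_{r,t}|\partial P_{0,r}N|^2(x)\,dr\le2t\,\E|\partial N|^2_{g_0}\le CY/\mu .
\]
The function $N'=\max\{N-e^{-k/8},0\}$ satisfies $(\E N')^2\le\mathsf p\,\E N'^2$. Hence $\E N'^2\le2\Var N'\le2\Var N$, and H\"older's inequality yields
\[
Y\le C\sqrt k\,e^{-k/16}+C\sqrt k\,\mathsf p^{3/4}(Y/\mu)^{1/4}.
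\]
Therefore $Y\le Ck^{-1/3}+Ck^{2/3}\mathsf p\,\mu^{-1/3}$. In both cases $Y\le C\mu^{-1/3}k^{-1/3}\Lambda^{4/3}$, and \eqref{conc} follows from $\Lambda^{4/3}\le C\mu^{-1/6}\Phi_t^{4/3}$.
\end{proof}

Since $\theta$ is smooth, $\theta_{[k]}\to\theta$ uniformly. By \eqref{hodge} we can choose $k_1=k_1(i)\ge\max\{i,k_0\}$ such that $\theta-\theta_{[2k_1]}=D\alpha_\infty$ with $|\alpha_\infty|_h\le1/i$. Given $K\ge1$, put $m_k=\frac1{60}\min\{k/K,K/k\}^{1/9}$. These weights have sum at most $\frac12$. Define
\[
S=\hat g+\sum_{k_0\le k\le k_1}m_k(S_k-\hat g)\ \ge\ \tfrac12\hat g+\sum_{k_0\le k\le k_1}m_kS_k .
\]
Note that $\mathcal G(\theta_{[k_0]}-\hat g)$ is bounded and that $g-\hat g=\eps_0^{-1}(\theta-\hat g)$. So the difference of any two of $g,\hat g,S$ equals $Dc$ with
\begin{equation}\label{form}
c=c'+\sum_{k_0\le k\le k_1}u_k\alpha_k,\qquad|c'|_h\le C,\quad|u_k|\le C,
\end{equation}
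where the $u_k$ are functions and $C$ does not depend on $K$. By Cauchy--Schwarz,
\[
|c|_S^2\le C|c'|_h^2+C\sum_{u_k\not\equiv0}m_k^{-1}|\alpha_k|^2_{S_k}.
\]
Consider a solution with initial metric $g_0\ge\frac\lambda2S$, where $0<\lambda\le1$. Lemma \ref{block} with $\mu=\lambda m_k/2$ gives
\begin{equation}\label{key}
P_{0,t}\big(|c|^2_{g_0}\big)\le C\lambda^{-3/2}\Big(\sup|c'|_h^2+\sum_{u_k\not\equiv0}m_k^{-3/2}\min\big\{F_k,\,k^{-1/3}\Phi_t^{4/3}\big\}\Big).
\end{equation}
For $K=1$ the $k$-th term is at most $Ck^{-1/6}\Phi_t^2$, so the right-hand side is at most $C\lambda^{-3/2}\Phi_t^2$.

Say that a path $g^u$ with $\partial_ug^u=Dc^u$ has \emph{length at most} $L$ if, for $t\le t_0$,
\[
P^u_{0,t}|c^u|^2\le v(u)^2(\Phi^u_t)^2,\qquad\text{where }\int v\,du\le L .
\]
By Lemma \ref{bochner}(a) we then have $|c_t|_h\le v\,\Phi\,(\tr_hg)^{1/2}\le Cv(1+\tr_hg)$ along the solutions. So $\|\partial_ug^u_t\|\le Cv(1+\|g_t^u\|)$, and Gronwall's lemma gives
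\begin{equation}\label{gron}
\|g^u_t-g^0_t\|\le(e^{CL}-1)(1+\|g^0_t\|),\qquad0\le t\le t_0 .
\end{equation}
For $K=1$ the broken line from $\hat g$ to $S$ to $g$ has bounded length, because $\lambda^{-3/4}$ is integrable. Hence \emph{all solutions starting on this broken line have uniformly bounded mass on $[0,t_0]$.}

\subsection{Existence, uniqueness and stability}
Assume that $\Theta$ has zero Lelong numbers. Sequences as in Section \ref{paths} exist. In case (I), Lemma \ref{reg} shows that the forms $\Theta_l$ are metrics with a uniform lower bound for large $l$; in particular the class of $\Theta$ contains a metric. In case (II), we apply this to convex combinations of $\Theta$ with a metric in its class and take a diagonal sequence. Let now $g^i$ be any such sequence.

\smallskip\noindent\emph{Smoothing.} Fix $t=3t_1\in(0,t_0]$. We apply Proposition \ref{harnack} to the broken line from $\hat g$ to $S$ to $g$, where $S$ is built with a large $K$. On each segment let $\lambda$ be the coefficient of $S$, and use $\lambda^{1/4}$ as parameter. This cancels the factor $\lambda^{-3/2}$ in \eqref{key}. Writing $k=2^jK$, we find at the points where $\Phi\le K$ that the left-hand side of \eqref{speed} is at most
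\[
C+CK\sum_{2^jK\ge k_0}2^{|j|/6}\min\big\{F_{2^jK}/K,\ 2^{-j/3}\big\}.
\]
Here $F_{2^jK}/K\le C2^j$, and this ratio tends to zero as $K\to\infty$ for each $j$. By dominated convergence the whole expression is $o(K)$. So \eqref{speed} holds for some $K\ge K_1$ independent of $i$. Hence the family $\{g^i_t\}_i$ is bounded for each $t\in(0,t_0]$.

\smallskip\noindent\emph{Convergence.} Now build $S$ with $K=1$. Fix $0<\lambda<1$ and a large $k_*$, and put $\tilde g=\hat g+\eps_0^{-1}(\theta_{[k_*]}-\hat g)$. By Lemma \ref{reg}(a),
\[
\tilde g=\frac1{k_*}\int_{k_*}^{2k_*}A_lg\,dl+o(1)\qquad\text{as }k_*\to\infty,
\]
uniformly on $M$ and in $i$. For $k_*$ large we thus have $\tilde g\ge-\frac\lambda4\hat g$, and $\tilde g\ge\frac\kappa2h$ in case (I). Consider the broken line
\[
g\ \longrightarrow\ (1-\lambda)g+\lambda S\ \longrightarrow\ (1-\lambda)\tilde g+\lambda S\ \longrightarrow\ g^\sharp:=(1-\lambda)\tilde g+\lambda\hat g .
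\]
Since $S\ge\frac12\hat g$, all its points are metrics, and a point at which $S$ has coefficient $\mu$ dominates $\frac\mu2S$. By \eqref{key}, the first and third segments have length at most $C\lambda^{1/4}$. For $i\ge k_*$,
\[
g-\tilde g=\eps_0^{-1}D\Big(\alpha_\infty+\sum_{k_*\le k\le k_1}\alpha_k\Big),
\]
so the second has length at most $C\lambda^{-3/4}(i^{-1}+k_*^{-1/12})$.

Let $\eps>0$. Choose first $\lambda$ and then $k_*$. By \eqref{gron} and the mass bound,
\[
\|g^i_t-(g^i)^\sharp_t\|\le\eps\qquad\text{for all }t\in[0,t_0]\text{ and all large }i .
\]
By Lemma \ref{reg}(a), the metrics $(g^i)^\sharp$ converge smoothly to a metric as $i\to\infty$, so their flows converge uniformly on $[0,t_0]$. Therefore $g^i_t$ is a Cauchy sequence for $\|\cdot\|$, uniformly in $t\in[0,t_0]$.

The limit $g^\infty_t$ is continuous in $t$ and equals $\Theta$ at $t=0$. By the smoothing estimate, $g^i_t\to g^\infty_t$ smoothly for each $t>0$, and the limit is a metric. Smooth dependence on the initial metric shows that $g^\infty_t$ is a solution, and that the convergence is locally smooth on its whole maximal interval. It is bounded below on $(0,t_0]$ in case (I), and immortal in case (II).

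Interlacing two sequences shows that $g_t^\infty$ does not depend on the sequence. This is stability. Finally, let $g_t$ be any solution starting from $\Theta$, bounded below for small $t$ in case (I). The metrics $g_{1/i}$ form a sequence as above, and their flows $g_{t+1/i}$ converge to $g_t$. Hence $g_t=g^\infty_t$.

\subsection{Vanishing of the Lelong numbers}
Let $g_s$, $0\le s\le t$, be a smooth solution; in this subsection $s$ is the time variable. Consider the positive measures which solve the conjugate heat equation and equal $dV_h$ at $s=t$. Their total mass is constant, and their local densities satisfy $\partial_s\rho=-\partial_j\partial_{\bar k}(g^{j\bar k}\rho)$. In a chart put
\[
\sigma=b-\partial\log\rho,\qquad y=2\log\rho-\log\det g .
\]
The quantities $\sigma$, $\partial_sy$ and $Y=dd^cy$ are globally defined, and \eqref{flow} becomes
\begin{equation}\label{flow2}
\partial_sg=D\sigma+dd^cy .
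\end{equation}

\begin{lem}\label{perelman}
The maximum over $M$ of $\mathcal R=\partial_sy+|\sigma|^2$ is nondecreasing in $s$.
\end{lem}

\begin{proof}
From $\partial_j(g^{j\bar k}\rho)=-g^{j\bar k}\sigma_j\rho$ we get $\partial_s\log\rho=\dv\sigma-|\sigma|^2$. In particular $\dv\sigma$ is real. Together with the trace of \eqref{flow2}, this gives $\partial_sy=-\Delta y-2|\sigma|^2$. Thus $\mathcal R=-\Delta y-|\sigma|^2=\frac12\Box y$, and
\[
(\partial_s+\Delta)\mathcal R=\langle D\sigma+Y,Y\rangle-\Box|\sigma|^2 .
\]
The local form $c=\sigma+\frac12\partial y=b-\frac12\partial\log\det g$ has real divergence, and $\partial_sg=Dc$. So $\partial_sc=\mathcal Lc$ by \eqref{var}. Using \eqref{L} and \eqref{comm}, we obtain
\[
(\partial_s\sigma-\mathcal L\sigma)_j=-\partial_j\mathcal R-T^k_{pj}Y_{k\bar p}.
\]
Lemma \ref{bochner}(a) now gives
\[
(\partial_s+\Delta)\mathcal R-2\Re\langle\partial\mathcal R,\sigma\rangle=|\nabla\sigma|^2+|\nabla\bar\sigma+\tau\sigma+Y|^2\ge0,
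\]
and we apply the maximum principle backwards in time.
\end{proof}

Suppose that a solution as in Theorem \ref{main} starts from $\Theta$, and let $g^i$ be its value at time $1/i$. The class of $\Theta$ contains a metric: in case (I), take $g^i+\Ric(h)/i$ for large $i$. So Section \ref{paths} applies. Build $S$ with $K=1$, and fix a small $t=3t_1$.

The flows of the $g^i$ are time translates of one solution, so they are bounded on $[t_1,3t_1]$. Along the path $(1-\lambda u^4)g^i+\lambda u^4S$, $0\le u\le1$, estimate \eqref{key} bounds the left-hand side of \eqref{speed} by $C\lambda^{1/2}\Phi^2$. Hence Proposition \ref{harnack} applies with its constant $K_1$, provided $\lambda\le\frac12$ is small in terms of $t$. Let $g_s$ be the solution with $g_0=(1-\lambda)g^i+\lambda S$. Then
\begin{itemize}
\item $g_t$ lies in a bounded family independent of $i$;
\item $g_0\ge\frac12g^i$ and $g_0\ge\frac{\lambda\kappa}2h$;
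\item $\|g_s\|\le C$ for $0\le s\le t$.
\end{itemize}
Here and below, $C$ is independent of both $t$ and $i$, while $\Lambda\ge1$ denotes constants that may depend on $t$ but not on $i$.

Fix coordinates centred at a point $x$. Lemma \ref{perelman} gives $\partial_sy+|\sigma|^2\le\Lambda$. Moreover $|y_t|\le\Lambda$ and $y_0\le2\log\rho_0+\Lambda$. Integrating in time at each point, we get
\[
\sup_{0\le s\le t}|y_s|+\int_0^t|\sigma|^2ds\le L:=\Lambda+4\log(1+\rho_0).
\]
Put $l=-\log|z|$, and let $\langle\cdot\rangle_l$ be the mean over the sphere $|z|=e^{-l}$. Since $\rho_0$ has bounded integral, Jensen's inequality on spherical shells gives $\int_k^{2k}\langle L\rangle_l\,dl\le Ck^2$ for $k\ge\Lambda$.

Choose a smooth $\chi\colon\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Define
\[
\mathcal A(s)=\int\chi(l/k)\,g_s\wedge(dd^c\log|z|^2)^{n-1}.
\]
Up to a constant, this is the mean of the integrals of $\chi(l/k)g_s$ over the complex lines through the origin. Let $\xi=\sum z^j\partial_j$. Integrating \eqref{flow2} by parts on each line, we find
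\[
|\mathcal A'(s)|\le C\int_k^{2k}\big\langle k^{-1}|\sigma|_{g_s}|\xi|_{g_s}+k^{-2}|y_s|\big\rangle_l\,dl .
\]
By Skoda's formula, $\int_k^{2k}\langle|\xi|^2_{g_s}\rangle_l\,dl\le C\nu(g_s,x,e^{-k})\le C$. Cauchy--Schwarz then gives $|\mathcal A(t)-\mathcal A(0)|\le C\sqrt t$. Consequently
\[
\tfrac12\nu(g^i,x,e^{-2k})\le\mathcal A(0)\le C\sqrt t+\Lambda e^{-2k}.
\]
Let $i\to\infty$, then $k\to\infty$, and finally $t\to0$. We conclude that the Lelong number of $\Theta$ at $x$ is zero. This completes the proof of Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{lie}}\label{seclie}
We may assume that $\mathsf G$ is simply connected. We may also assume that $M$ carries a pluriclosed metric, since otherwise both conditions fail. We will show that $M$ has type (F) or (N) and that $\Ric(h)$ is exact. The Aeppli class is then constant along the flow, so the class of any initial current contains a metric. Everything else is Theorem \ref{main}(II).

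We use the following facts, collected in \cite[\S3]{FSV26} from \cite{AN22,EFV12,AL19,BF24}. The Lie algebra $\mathfrak g$ has an abelian $J$-invariant ideal $\mathfrak i$ on which every $\ad_X$ is complex linear. In the nilpotent case $\mathfrak g/\mathfrak i$ is abelian, and in the other two cases it has real dimension $2$.

Choose a basis $\theta^1,\dots,\theta^n$ of invariant $(1,0)$-forms whose first $m$ elements span those vanishing on $\mathfrak i$. By Lie's theorem we can arrange that, for each $a\ge m$, the common kernel of $\theta^1,\dots,\theta^a$ in $\mathfrak i^{1,0}$ is $\ad$-invariant. Since also $[\mathfrak i^{0,1},\mathfrak g_{\mathbb C}]\subset\mathfrak i^{0,1}$, we have
\[
\bar\partial\theta^a=\sum_{b\le a}\Upsilon^a_b\wedge\theta^b,\qquad\Upsilon^a_b\in\operatorname{span}_{\mathbb C}\{\bar\theta^1,\dots,\bar\theta^m\}.
\]
Let $B$ be spanned by $\theta^1,\dots,\theta^m$, and put $h_\eps=\sum\eps^{2a}\theta^a\otimes\bar\theta^a$ and $h=h_1$. In the unitary coframe $\{\eps^a\theta^a\}$, the Chern connection of $h_\eps$ has matrix $\Upsilon_\eps-\Upsilon_\eps^*$, where $(\Upsilon_\eps)^a_b=\eps^{a-b}\Upsilon^a_b$. All its entries are invariant forms coming from $\mathfrak g/\mathfrak i$.

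\subsection{The case of an abelian quotient}
Here $\theta^1,\dots,\theta^m$ are closed, so $B$ is flat and the connection matrix has closed entries. It is a diagonal matrix plus $O(\eps)$. Its curvature is, up to sign, its wedge square. This is traceless and bounded by $C\eps\eta$. So $\Ric(h)=0$ and $M$ has type (F).

\subsection{The case of a non-abelian quotient}
Here $m=1$, and the quotient group is the affine group, which we identify with the upper half-plane $\{z=x+\ii\,y:y>0\}$. We may take $\theta^1=dz/y$. The curvature of $h$ is a constant matrix times $\eta$, and the curvature of $B$ is $-dd^c\log y^2=\frac12\eta$.

The character $X\mapsto\tr_{\mathbb C}(\ad_X|_{\mathfrak i^{1,0}})$ vanishes on $\mathfrak i+[\mathfrak g,\mathfrak g]$, so it equals $-\mu\,dy/y$ for some $\mu\in\mathbb C$. The trace of $\ad$ on $\mathfrak g/\mathfrak i$ is $dy/y$. Since $\mathsf G$ has a lattice it is unimodular, and so $\Re\mu=\frac12$. The form $y^{1-\mu}\theta^1\wedge\dots\wedge\theta^n$ on $\mathsf G$ is closed, hence holomorphic, and its squared norm is $y$. Therefore
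\[
\Ric(h)=dd^c\log y=-\tfrac14\eta=-\tfrac12\,d(\Re\theta^1).
\]
This form is nonpositive and exact on $M$, and $M$ has type (N).\qed

\section{Proof of Theorem \ref{torus}}\label{sectorus}
Let $\pi\colon M\to(X,h_X)$ be the projection. Choose a torus-invariant Hermitian metric $h=\pi^*h_X+h_{\mathcal V}$ for which $\pi$ is a Hermitian submersion, and whose vertical part $h_{\mathcal V}$ comes from a fixed inner product on the Lie algebra of the torus. Let $B=\pi^*\Lambda^{1,0}X$, so that $\eta=\pi^*h_X$.

The torus acts holomorphically and isometrically. Hence the Hermitian holomorphic bundle $(T^{1,0}M,h)$ is the pull-back of its quotient by the torus, which is an extension of $T^{1,0}X$ by a trivial bundle with a constant metric. The curvature is therefore pulled back from $X$. It follows that $|R^h(\xi,\bar\xi)|\le C\eta(\xi,\bar\xi)$ and $\Ric(h)=\pi^*\Ric(h_X)\le0$. The curvature assumption on $X$ gives $R^B(\xi,\bar\xi)\ge0$. So \eqref{immortal} holds and all smooth solutions are immortal. Part (1) now follows from Theorem \ref{main}(I).

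If $h_X$ has negative holomorphic bisectional curvature, then $M$ has type (N). If $h_X$ is Chern-flat, let $h_\eps=\pi^*h_X+\eps^2h_{\mathcal V}$. Both graded pieces of the extension are flat, and its second fundamental form and the covariant derivative of that form are $O(\eps)$. So $M$ has type (F). Part (2) follows from Theorem \ref{main}(II).\qed

\begin{proof}[Proof of Corollary \ref{surf}]
The surface has a finite unramified cover which is a holomorphic principal torus bundle over a curve of genus at least one; see \cite[\S4]{FSV26}. With a metric of constant curvature on the curve, this cover has type (F) or (N). These conditions lift to finite unramified covers, so some Galois cover satisfies one of them. Apply Theorem \ref{main}(II) there. By uniqueness the solution is invariant under the deck group, so it descends to the surface.
\end{proof}

\end{document}
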